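\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{\textup{\textsf{Z}}}
\def\RCA{\textup{\textsf{RCA}}}
\def\RCAo{\textup{\textsf{RCA}}_{0}^{\omega}}
\def\ACA{\textup{\textsf{ACA}}}
\def\WKL{\textup{\textsf{WKL}}}
\def\QFAC{\textup{\textsf{QF-AC}}}
\def\di{\rightarrow}
\def\eps{\varepsilon}

\begin{document}
\title[Weak K\"onig's lemma and discontinuous functions]{A direct route from weak K\"onig's lemma to discontinuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Reverse Mathematics} (RM) classifies theorems by the axioms their proofs require.
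Normann and Sanders have shown that \emph{weak K\"onig's lemma}, a second-order axiom, is equivalent to many third-order boundedness, supremum, and covering theorems about possibly discontinuous functions.
Their proof has two branches: a continuous function is replaced by a second-order code, while a discontinuous one yields Kleene's quantifier $\exists^{2}$ and with it arithmetical comprehension.
We give a short proof that needs neither branch.
It rests on one observation: by weak K\"onig's lemma, the level sets of an \emph{arbitrary} function can be approximated, along any given sequence of points, by coded closed sets.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and preliminaries}
\subsection{Short summary}\label{summary}
Reverse Mathematics asks which axioms are necessary for the theorems of ordinary mathematics, and the answer is usually one of the `Big Five' systems of second-order arithmetic (\cite{Sim}).
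Normann and Sanders show in \cite{NS} that this remains so for many third-order theorems, working over Kohlenbach's base theory $\RCAo$ (\cite{Koh2}).
Their central result is the following list of equivalences for weak K\"onig's lemma ($\WKL$), of which we give a simpler proof.
Functions go from $[0,1]$ to $\R$, and the definitions are in Section \ref{prelim}.

\begin{thm}[{\cite[Theorems 2.9 and 2.14]{NS}}]\label{main}
Over $\RCAo+\QFAC^{0,1}$, each of the following is equivalent to $\WKL$.
\begin{enumerate}
\item[(a)] Regulated functions are bounded.
\item[(b)] Usco functions are bounded above. Dually, lsco functions are bounded below.
\item[(c)] If a bounded usco function has a supremum, then it has a maximum. The dual statement holds for lsco functions.
\end{enumerate}
Over $\RCAo$, each of the following is equivalent to $\WKL$.
\begin{enumerate}
\item[(d)] Regulated functions that are quasi-continuous, cadlag, or intermediate are bounded.
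\item[(e)] Bounded functions that are quasi-continuous or Baire 1 have a supremum and an infimum.
\item[(f)] Cadlag functions have a supremum and an infimum.
\item[(g)] Cousin's lemma holds for lsco, quasi-continuous, cadlag, intermediate, or Baire 1 functions, and for RM-codes of continuous functions.
\end{enumerate}
Each class and each dual form gives an equivalence on its own.
The equivalences persist if a class is cut down by any condition that $\RCAo$ proves for all continuous functions.
\end{thm}

By its final sentence, the theorem includes all 24 items of \cite[Theorem 2.9]{NS}, as shown in the table.\footnote{We follow the numbering of the arXiv version of \cite{NS}. Its introduction also mentions suprema of bounded usco functions. That statement is not an item of Theorem 2.9 there and is not claimed here; see \cite[\S2.8]{NS} for negative results on it.}
Item (g) accounts for all 13 items of \cite[Theorem 2.14]{NS}.
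\begin{center}\small
\begin{tabular}{c|c|c|c|c|c}
(a) & (b) & (c) & (d) & (e) & (f)\\ \hline
i--iv, xi, xvii--xix & v--x & xiii--xv & xii, xvi, xxi & xx, xxiii, xxiv & xxii
\end{tabular}
\end{center}
We avoid $\QFAC^{0,1}$ wherever \cite{NS} does, with one necessary exception: item xvii is listed there as not needing choice, which Remark \ref{choice} shows to be a slip.
The results of \cite{NS} on systems other than $\WKL$ are separate theorems, which we do not treat.

\subsection{Aim and motivation}\label{aim}
The proof in \cite{NS} splits according to whether the function at hand is continuous.
This method is called the `LEM trick' in the survey \cite{NS2} and is used again in \cite{NSseq}. It calls for the following ingredients.
\begin{itemize}
\item A continuous function is given a modulus of uniform continuity, and hence a code, by a construction with ternary trees (\cite[Theorem 2.3]{NS}). The second-order theory of coded functions then applies.
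\item A discontinuous function yields Kleene's quantifier $\exists^{2}$ by \cite[\S3]{Koh2}. The statement is then proved a second time, using $\ACA_{0}$ and typically the Bolzano--Weierstrass theorem.
\item Baire 1 functions also require an arithmetical definition of `$\sup F>r$' from codes and moduli, and the theorem of Barrett, Downey, and Greenberg that $\ACA_{0}$ proves Cousin's lemma for Baire 1 codes (\cite{BDG}).
\end{itemize}
The first ingredient has been studied in its own right.
It goes back to a construction of Normann on Cantor space (\cite[Prop.\ 4.10]{Koh1}), and there are constructive versions by Berger \cite{Ber}, Diener \cite{Die}, Hendtlass \cite{Hen}, and Kawai \cite{Kaw}.
These results concern continuous functions, so substituting any of them leaves the other ingredients in place.

\smallskip

Our aim is to remove all three ingredients.
We keep one idea from the continuous case, which is due to Normann and is isolated in \cite[Lemma 2]{Hen}: $\WKL$ supplies a point in each interval which is a witness if there is any witness at all.
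Our observation is that no continuity is needed here, provided the candidates for a witness are listed in a sequence.
This leads in a few lines to Theorem \ref{key}, which holds for \emph{all} functions.
Textbook compactness arguments then finish the proof, with no coding of functions, no moduli, and no appeal to $\exists^{2}$ or sequential compactness.

\subsection{Preliminaries}\label{prelim}
\subsubsection{The base theory}
We assume familiarity with $\RCAo$ (\cite[\S2]{Koh2}).
It contains $\RCA_{0}$ and quantifier-free choice $\QFAC^{1,0}$, hence also $\QFAC^{0,0}$.
The further axiom $\QFAC^{0,1}$ provides a sequence of witnesses for $(\forall n\in \N)(\exists f\in \N^{\N})A(n,f)$ when $A$ is quantifier-free.
Reals are fast-converging Cauchy sequences, $[x](k)$ is the $k$-th approximation of $x$, and functions respect equality of reals.
Quantifiers over $[0,1]$ are read as quantifiers over $\N^{\N}$ via $x\mapsto\max(0,\min(1,x))$.

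\smallskip

If $(F_{n})_{n\in\N}$ is a sequence of functions and $(x_{i})_{i\in\N}$ a sequence in $[0,1]$, then $(F_{n}(x_{i}))_{n,i\in\N}$ exists by $\lambda$-abstraction.
Thus `$F_{n}(x_{i})>0$' is an ordinary $\Sigma_{1}^{0}$-formula with a second-order parameter, however wild the $F_{n}$ are.

\smallskip

We use two textbook equivalents of $\WKL$ over $\RCA_{0}$.
\begin{itemize}
\item \emph{Heine--Borel} (\cite[IV.1.2]{Sim}): if a sequence of open intervals with real end-points covers $[0,1]$, then finitely many of them do.
\item \emph{$\Sigma_{1}^{0}$-separation} (\cite[IV.4.4]{Sim}): if no $n$ satisfies both of the $\Sigma_{1}^{0}$-formulas $\varphi(n)$ and $\psi(n)$, then some set contains every $n$ with $\varphi(n)$ and no $n$ with $\psi(n)$.
\end{itemize}
For one reversal we also use that $\ACA_{0}$, and hence $\WKL$, holds if every non-decreasing sequence in $[0,1]$ has a supremum (\cite[III.2.2]{Sim}).

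\subsubsection{Some definitions}
First of all, $B(x,\rho)$ is the interval $(x-\rho,x+\rho)$. We call it a \emph{ball} if $x$ and $\rho>0$ are rational, and write $\overline{B}$ for the closure of a ball $B$.
A \emph{dyadic interval} has the form $[j2^{-k},(j+1)2^{-k}]$ with $j<2^{k}$.
An \emph{RM-closed set} is what remains of $[0,1]$ after removing an enumerated, possibly empty, family of balls.
So any $\Sigma_{1}^{0}$-condition on pairs $(n,B)$ defines a sequence of RM-closed sets, and countable intersections of such sets are RM-closed, uniformly.
Neighbourhoods are relative to $[0,1]$.

\smallskip

Secondly, we recall the function classes.
\begin{defi}
A function $F$ is called
\begin{itemize}
\item \emph{usco} (upper semi-continuous) if $F(x)<r$ implies that $F<r$ on a neighbourhood of $x$, and \emph{lsco} if $-F$ is usco;
\item \emph{quasi-continuous} if for all $x$ and $\eps>0$, each neighbourhood of $x$ includes a non-empty open interval on which $|F-F(x)|<\eps$;
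\item \emph{regulated} if $F(x-)$ exists for $x>0$ and $F(x+)$ exists for $x<1$;
\item \emph{cadlag} if it is regulated and $F(x)=F(x+)$ for $x<1$;
\item \emph{intermediate} if it is regulated and, for $0<x<1$, the value $F(x)$ lies weakly between $F(x-)$ and $F(x+)$, for instance at their mean;
\item \emph{Baire 1} if some sequence of continuous functions converges to it pointwise.
\end{itemize}
\emph{Cousin's lemma} for a positive function $\Psi$ states that there is a finite sequence $x_{0},\dots,x_{k}$ in $[0,1]$ with $[0,1]\subseteq\bigcup_{i\leq k}B(x_{i},\Psi(x_{i}))$.
\end{defi}

Finally, $\RCAo$ proves that continuous functions lie in all these classes and satisfy the side conditions occurring in \cite[Theorems 2.9 and 2.14]{NS}.
These are: effectively Baire $n$, continuous almost everywhere, pointwise discontinuous, not everywhere discontinuous, and Darboux.
Only the last one, the intermediate value property, is not immediate.
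Let $F$ be continuous with $c$ between $F(a)$ and $F(b)$.
Either $F(a+t(b-a))-c$ vanishes at a dyadic $t\in[0,1]$, or its sign is $\Delta_{1}^{0}$ in such $t$ and bisection converges to a zero, as in \cite[II.6.6]{Sim}.

\section{Main results}
\subsection{Introduction}
We construct the closed sets in Section \ref{closed} and prove Theorem \ref{main} in Section \ref{equiv}.
Section \ref{var} contains by-products that the proof does not need.

\subsection{From arbitrary functions to closed sets}\label{closed}
First of all, we need a standard second-order fact, essentially \cite[IV.1.8]{Sim}. We include the proof.

\begin{lem}[$\RCA_{0}+\WKL$]\label{select}
For RM-closed sets $(C_{n})_{n\in\N}$, there is $(z_{n})_{n\in\N}$ in $[0,1]$ such that $z_{n}\in C_{n}$ whenever $C_{n}\neq\emptyset$.
\end{lem}
\begin{proof}
Given $n$, call a dyadic interval $J$ \emph{covered at stage $s$} if the balls removed from $C_{n}$ in the first $s$ steps cover it; this is decidable.
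The $\Sigma_{1}^{0}$-condition `at some stage the left half of $J$ is covered and the right half is not' is incompatible with its mirror image.
Let $S$ separate the pairs $(n,J)$ of the first kind from those of the second.
Starting from $[0,1]$, pass repeatedly from $J$ to its right half if $(n,J)\in S$, and to its left half otherwise. Let $z_{n}$ be the limit.

If $J$ is never covered, then neither is the chosen half.
So if $C_{n}\ne\emptyset$, no chosen interval is ever covered, by $\Pi_{1}^{0}$-induction, and $z_{n}$ lies in no removed ball.
\end{proof}

Secondly, selecting from singletons gives Normann's witnesses for arbitrary functions.

\begin{lem}[$\RCAo+\WKL$]\label{witness}
For any functions $(F_{n})_{n\in\N}$ and points $(x_{i})_{i\in\N}$ in $[0,1]$, there is $(y_{n})_{n\in\N}$ in $[0,1]$ such that for all $n$,
\[
(\exists i)(F_{n}(x_{i})>0)\di F_{n}(y_{n})>0.
\]
\end{lem}
\begin{proof}
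Search for the first pair $(i,k)$ with $[F_{n}(x_{i})](k)>2^{-k}$. If it is found, remove from $C_{n}$ all balls $B$ with $x_{i}\notin\overline{B}$, so that $C_{n}=\{x_{i}\}$.
Let $(y_{n})_{n\in\N}$ be given by Lemma \ref{select}.
If the search succeeds, then $y_{n}=x_{i}$, and so $F_{n}(y_{n})=F_{n}(x_{i})>0$.
\end{proof}

Finally, evaluating a function at the witnesses tells us which balls can be discarded.

\begin{thm}[$\RCAo+\WKL$]\label{key}
For any functions $(F_{n})_{n\in\N}$ and points $(x_{i})_{i\in\N}$ in $[0,1]$, there are RM-closed sets $(C_{n})_{n\in\N}$ such that:
\begin{enumerate}
\item[(C1)] if $F_{n}(x_{i})>0$, then $x_{i}\in C_{n}$;
\item[(C2)] every neighbourhood of a point of $C_{n}$ contains some $y$ with $F_{n}(y)\geq0$.
\end{enumerate}
\end{thm}
\begin{proof}
For a ball $B=B(q,\rho)$, put
\[
H_{n,B}(x):=\min\big(F_{n}(x),\ \rho-|x-q|\big).
\]
Lemma \ref{witness} provides witnesses $y_{n,B}$ for these functions.
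Remove $B$ from $C_{n}$ if $H_{n,B}(y_{n,B})<0$, which is a $\Sigma_{1}^{0}$-condition.

If $F_{n}(x_{i})>0$ and $x_{i}\in B$, then $H_{n,B}(x_{i})>0$. Hence $H_{n,B}(y_{n,B})>0$ and $B$ is not removed, which proves (C1).
If $B$ meets $C_{n}$, then $B$ is not removed. Hence $y_{n,B}\in\overline{B}$ and $F_{n}(y_{n,B})\geq0$, which proves (C2).
\end{proof}

\subsection{Equivalences for weak K\"onig's lemma}\label{equiv}
\subsubsection{Boundedness and maximum principles}\label{bound}
We derive items (a)--(c) from a version of Weierstrass' classical lemma that a supremum is approached near a single point.

\begin{cor}[$\RCAo+\WKL$]\label{weier}
Let $F$ be any function, let $(r_{i})_{i\in\N}$ be non-decreasing, and let $(x_{i})_{i\in\N}$ in $[0,1]$ satisfy $F(x_{i})>r_{i}$ for all $i$.
There is $z\in[0,1]$ such that for all $n$, every neighbourhood of $z$ contains some $y$ with $F(y)\geq r_{n}$.
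\end{cor}
\begin{proof}
Apply Theorem \ref{key} to $F_{n}:=F-r_{n}$. By (C1), $x_{k}\in C_{0}\cap\dots\cap C_{k}$ for all $k$.
By Heine--Borel there is $z\in\bigcap_{n}C_{n}$, and (C2) applies to it.
\end{proof}
The point $z$ need not be a cluster point of $(x_{i})_{i\in\N}$, which is why $\ACA_{0}$ is not needed.

\begin{proof}[Proof of \textup{(a)--(c)} from $\WKL+\QFAC^{0,1}$]
If $F$ is unbounded above, $\QFAC^{0,1}$ yields $(x_{i})_{i\in\N}$ with $F(x_{i})>i$; the numerical quantifier in `$>$' is absorbed into the choice.
By Corollary \ref{weier}, there is a point $z$ such that $F$ is unbounded above on every neighbourhood of $z$. So $F$ is neither regulated nor usco.
Applying this to $F$ and $-F$ gives (a) and (b).

If $F$ is usco with supremum $s$, choose $(x_{i})_{i\in\N}$ with $F(x_{i})>s-2^{-i}$.
The point $z$ from Corollary \ref{weier} satisfies $F(z)\geq s-2^{-n}$ for all $n$, since $F$ is usco. So $F(z)=s$.
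This gives (c), the dual form following via $-F$.
\end{proof}

\subsubsection{Supremum principles and covering lemmas}\label{sup}
The functions in items (d)--(g) share the following property.
It is a one-sided analogue of Doob's separability (\cite{Doob}), and an instance of the heuristic notion `second-order-ish' from \cite{NS2}.

\begin{defi}
A sequence $(x_{i})_{i\in\N}$ in $[0,1]$ is a \emph{sample} for $F$ if for all $x\in[0,1]$ and $\eps>0$, there is $i$ with $|x_{i}-x|<\eps$ and $F(x_{i})>F(x)-\eps$.
\end{defi}

For Baire 1 functions we select points from $F_{\sigma}$-sets, as is done for codes, in $\ACA_{0}$, in \cite[\S5]{BDG}. For the other classes the rationals suffice, as observed in \cite{NS}.

\begin{lem}[$\RCAo+\WKL$]\label{sample}
If $F$ is lsco, quasi-continuous, cadlag, intermediate, or Baire 1, then $F$ has a sample.
\end{lem}
\begin{proof}
In the first four cases we take $\Q\cap[0,1]$, which contains $0$ and $1$.
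For $0<x<1$ and $\eps>0$, there is a non-empty open interval within distance $\eps$ of $x$ on which $F>F(x)-\eps$, and this interval contains a rational.
Its existence is immediate in the first two cases. In the next two, it follows from $F(x)\leq\max(F(x-),F(x+))$.

Now let $F$ be the pointwise limit of continuous $(F_{m})_{m\in\N}$.
Apply Theorem \ref{key} to the functions $F_{m}-r$, for $m\in\N$ and $r\in\Q$, and to the points of $\Q\cap[0,1]$. The resulting sets satisfy
\begin{equation}\label{sandwich}
\{x:F_{m}(x)>r\}\subseteq C_{m,r}\subseteq\{x:F_{m}(x)\geq r\}.
\end{equation}
Indeed, if $F_{m}(x)>r$, then every ball containing $x$ contains a rational $q\in[0,1]$ with $F_{m}(q)>r$, so it is not removed, by (C1). The second inclusion follows from (C2) and continuity.
Let Lemma \ref{select} select points $z_{B,r,n}$ for the RM-closed sets
\begin{equation}\label{fsigma}\textstyle
\overline{B}\cap\bigcap_{m\geq n}C_{m,r}.
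\end{equation}
These points form a sample. Given $x$ and $\eps$, take a ball $B\ni x$ of diameter below $\eps$, a rational $r$ with $F(x)-\eps<r<F(x)$, and $n$ with $F_{m}(x)>r$ for all $m\geq n$.
By \eqref{sandwich}, the set \eqref{fsigma} contains $x$, and hence also $z:=z_{B,r,n}$.
Thus $|z-x|<\eps$ and, by \eqref{sandwich} again, $F(z)=\lim_{m}F_{m}(z)\geq r>F(x)-\eps$.
\end{proof}

\begin{thm}[$\RCAo+\WKL$]\label{sampled}
Let $F$ have a sample $(x_{i})_{i\in\N}$.
\begin{enumerate}
\item If $F$ is regulated or usco, then it is bounded above.
\item If $F$ is bounded, then it has a supremum.
\item If $F$ is positive, then Cousin's lemma holds for $F$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), if $F$ is unbounded above, then $(\forall n)(\exists i)(F(x_{i})>n)$. So $\QFAC^{0,0}$ can replace $\QFAC^{0,1}$ in the proof of (a) and (b).

\smallskip

For (2), rescale so that $0<F<1$. Apply Lemma \ref{witness} to the functions $F-r$, for $r\in\Q$, and to the sample.
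The witnesses $y_{r}$ satisfy $F(y_{r})>r$ as soon as $F$ exceeds $r$ anywhere. Put
\[\textstyle
s_{k}:=\max_{j<2^{k}}F(y_{j/2^{k}}).
\]
For each $x$ there is $j<2^{k}$ with $j2^{-k}<F(x)\leq(j+1)2^{-k}$, whence $F(x)<s_{k}+2^{-k}$.
In particular $s_{l}\leq s_{k}+2^{-k}$ for all $k$ and $l$. So $(s_{k})_{k\in\N}$ is Cauchy with a known rate, and its limit $s$ is an upper bound of $F$.
Every upper bound of $F$ dominates all $s_{k}$, so $s$ is the supremum.

\smallskip

For (3), given $x$, take $\eps=F(x)/2$ to find $i$ with $|x-x_{i}|<F(x)/2<F(x_{i})$.
So the intervals $B(x_{i},F(x_{i}))$ cover $[0,1]$, and Heine--Borel applies.
\end{proof}

\begin{proof}[Proof of \textup{(d)--(g)} from $\WKL$]
The classes in (d)--(f) are closed under $F\mapsto-F$, so both $F$ and $-F$ have samples by Lemma \ref{sample}.
Now (d) follows from part (1) of Theorem \ref{sampled}, (e) from (2), (f) from (1) and (2), and (g) from (3).
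The proof of (3) also applies to an RM-code of a continuous function, since its values at the rationals form a sequence in $\RCA_{0}$.
\end{proof}

\subsubsection{The reversals}\label{rev}
All reversals come from one function, a variant of the gauge in \cite[Theorem 4.2]{BDG}. The counterexamples are of the kind familiar from \cite[IV.2.3]{Sim}.

\begin{thm}[$\RCAo$]\label{reversal}
If $\WKL$ fails, each statement in items \textup{(a)--(g)} has a continuous counterexample.
\end{thm}
\begin{proof}
Let $((a_{n},b_{n}))_{n\in\N}$ cover $[0,1]$ without a finite sub-covering, and put
\[\textstyle
\delta(x):=\sum_{n=0}^{\infty}2^{-n-1}\max\big(0,\min(1,x-a_{n},b_{n}-x)\big).
\]
Then $0<\delta\leq1$ and $|\delta(x)-\delta(y)|\leq|x-y|$; in particular, the values of $\delta$ at the rationals provide an RM-code.
Moreover $\inf\delta=0$, as $\delta(x)\leq2^{-k}$ for $x$ outside the first $k$ intervals.
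So $-\delta$ and $\delta$ refute (c).

The function $1/\delta$ exists, by $\QFAC^{1,0}$ applied to $(\forall x)(\exists k)([\delta(x)](k)>2^{1-k})$. It is continuous and unbounded, so $\pm1/\delta$ refute (a), (b), (d), and (f).

If $y\in B(x,\delta(x)/2)$, then $\delta(y)>\delta(x)/2$. A finite covering by such intervals would therefore contradict $\inf\delta=0$, so $\delta/2$ refutes (g).

Finally, as $\WKL$ fails, there is a non-decreasing $(t_{n})_{n\in\N}$ in $[0,1]$ without a supremum.
Let $h:[0,\infty)\di[0,1]$ interpolate $n\mapsto t_{n}$ linearly.
The continuous function $G:=h\circ(1/\delta)$ is bounded and has the same upper bounds as $(t_{n})_{n\in\N}$. So $\pm G$ refute (e).
\end{proof}

Since the counterexamples are continuous, they survive every restriction allowed in Theorem \ref{main}. The proof of that theorem is complete.

\subsection{Variations and the role of choice}\label{var}
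First of all, the existence of moduli, on which the original proof rests, is now a consequence.
So is the integrability of cadlag functions. These are Theorems 2.3 and 2.20 of \cite{NS}.

\begin{cor}[$\RCAo+\WKL$]\label{modulus}
Continuous functions have a modulus of uniform continuity, and cadlag functions are Riemann integrable.
\end{cor}
\begin{proof}
Let $F$ be cadlag, with $|F|\leq M$ by (d).
The proof of Theorem \ref{sampled}(2) works for a sequence of functions with a common bound and sample, since Lemma \ref{witness} handles them all at once.
Applied to the functions $\pm F(a+(b-a)x)$, it yields the suprema and infima of $F$ on all dyadic intervals $J=[a,b]$. Let $\omega(J)$ be their difference.

Suppose that a $\Sigma_{1}^{0}$-property $P$ holds, for each $x$, of all sufficiently short dyadic intervals containing $x$.
Then $[0,1]$ is tiled by finitely many dyadic intervals satisfying $P$.
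Indeed, consider for each $n$ the dyadic intervals of length $2^{-n}$ not included in one for which $P$ is verified within $n$ steps. They form a binary tree without a path, which is finite by $\WKL$.

If $F$ is continuous, let $P(J)$ be `$\omega(J)<2^{-k-1}$'.
It follows that for each $k$ there is $N$ such that $P$ holds for all dyadic intervals of length $2^{-N}$.
This is $\Sigma_{1}^{0}$ in $(k,N)$, so $\QFAC^{0,0}$ yields a modulus.

In general, let $A_{n}(J)$ be the sum of $2^{-n}\omega(K)$ over the dyadic $K\subseteq J$ of length $2^{-n}$, defined when $2^{-n}\leq|J|$. It is non-increasing in $n$.
Let $P(J)$ be `$A_{n}(J)<\eps|J|$ for some such $n$'.
This holds for short $J\ni x$: each $K\subseteq J$ avoiding $x$ has $\omega(K)<\eps/2$, and at most two $K$ of a given length contain $x$.
Summing over a tiling gives $A_{n}([0,1])<\eps$ for some $n$. Hence the upper and lower dyadic sums have a common limit.
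A Riemann sum of mesh $\eta$ is within $A_{n}([0,1])+2^{n+1}M\eta$ of the $n$-th lower sum, so this limit is the integral.
\end{proof}
Both statements reverse to $\WKL$, as they fail for the unbounded function $1/\delta$.

\smallskip

Secondly, by Lemma \ref{sample} and Theorem \ref{sampled}(1), $\QFAC^{0,1}$ can also be dropped from items ix and xviii of \cite[Theorem 2.9]{NS}, which bound usco or regulated Baire 1 functions.
Likewise, regulated lsco functions are bounded \emph{above} in $\RCAo+\WKL$. The lower bound is a different matter.

\begin{rem}[On item xvii]\label{choice}
Item xvii of \cite[Theorem 2.9]{NS} says that regulated lsco functions are bounded, and it is listed there among the items proved without $\QFAC^{0,1}$.
However, $F\mapsto-F$ turns it into item xi, which by \cite[Remark 2.10]{NS} is unprovable in $\Z_{2}^{\omega}$, a system containing $\RCAo+\WKL$ and $\exists^{2}$.
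We confirm the latter claim.

The model $\mathbf{Q}^{*}$ of $\Z_{2}^{\omega}$ has standard natural numbers and contains a bijection $Y$ from its unit interval to $\N$ (\cite[proof of Theorem 3.28]{NSunc}).
Working outside the model, let $\beta_{i}$ be the lexicographically least binary expansion of $Y^{-1}(i)$.
Let $c_{n}$ be the point of the middle-thirds set coding the sequence $(\beta_{0},\dots,\beta_{n},0,0,\dots)$ of elements of $2^{\N}$.
Each $c_{n}$ is in the model. Moreover, `$x=c_{n}$' is decidable there from $Y$ and $\exists^{2}$, by decoding $x$ and checking the $Y$-values.
The $c_{n}$ converge to a real coding all $\beta_{i}$, which is outside the model by diagonalisation.

Put $F(x):=-\min\{n:x=c_{n}\}$, and $F(x):=0$ if there is no such $n$.
Then $F$ belongs to the model and vanishes on a punctured neighbourhood of each of its reals. So $F$ is regulated and lsco there.
It is unbounded, since infinitely many $c_{n}$ are distinct.
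Hence item xvii belongs under (a), and cannot be proved in $\RCAo+\WKL$ alone.
\end{rem}

\end{document}
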